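\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\blow}[2]{#1(\!(#2)\!)}
\newcommand{\multiset}[1]{\{\!\{#1\}\!\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{\bf\Large Finite Forbidden Families for Mixed Hypergraph Patterns via Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Liu and Pikhurko states that the largest $r$-graphs built recursively from finitely many minimal patterns are exactly the extremal $r$-graphs of some finite forbidden family, and that this Tur\'an problem has the corresponding stability property. We give a short self-contained proof, which needs no removal or regularity lemma.

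The argument yields a stronger conclusion: for every number of vertices, the edit distance from an admissible $r$-graph to a recursive construction is at most a constant times the number of edges by which it falls short of the maximum.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an problem}

An \textbf{$r$-graph} $G$ consists of a finite vertex set $V(G)$, of size $v(G)$, and some $r$-subsets of $V(G)$, called edges. We identify $G$ with its edge set. For a family $\C F$ of $r$-graphs, $G$ is \textbf{$\C F$-free} if no member of $\C F$ embeds into it. The Tur\'an problem asks for $\ex(n,\C F)$, the largest size of an $\C F$-free $r$-graph of order~$n$, and for the structure of the $r$-graphs that attain or nearly attain this size. For $r\ge3$ it is usually very hard (see the survey~\cite{Keevash}), and it is natural to reverse the question: which constructions are extremal for some finite family?

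Pikhurko~\cite{Pi} showed that the optimal recursive blowups of any minimal pattern are. Liu and Pikhurko~\cite{LP} allowed finitely many patterns to be mixed in the recursion and added a stability statement. This enabled them to find finite families with very rich sets of extremal hypergraphs. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Patterns}

We use the definitions of~\cite{LP}. Fix $r\ge 3$ and write $[m]:=\{1,\dots,m\}$. A \textbf{pattern} $P=(m,E,R)$ consists of a positive integer $m$, a set $E$ of $r$-multisets on $[m]$, and a set $R\subseteq[m]$ of \textbf{recursive} indices. It is required that $\multiset{j^{(r)}}\notin E$ for $j\in R$, where $j^{(k)}$ stands for $k$ copies of~$j$.

Let $V=V_1\cup\dots\cup V_m$ be a partition, with empty parts allowed. The \textbf{profile} of $X\subseteq V$ is the multiset in which each $j\in[m]$ occurs $|X\cap V_j|$ times. The $r$-sets with profile in $E$ form the \textbf{blowup} $\blow{E}{V_1,\dots,V_m}$. Now let $P_I=\{P_i: i\in I\}$ be a non-empty collection of patterns.

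\begin{definition}
The \textbf{$P_I$-mixing constructions} (briefly, \textbf{constructions}) on a finite set $V$ are defined recursively. The edgeless $r$-graph on $V$ is one. Further, if $(m,E,R)\in P_I$, if $V=V_1\cup\dots\cup V_m$ is a partition with $V_j\ne V$ for all $j\in R$, and if $H_j$ is a construction on $V_j$ for each $j\in R$, then
\[
 \blow{E}{V_1,\dots,V_m}\cup\bigcup_{j\in R}H_j
\]
is a construction on $V$, with \textbf{bottom partition} $V_1,\dots,V_m$.
\end{definition}

Write $\Sigma P_I$ for the class of all constructions and $\Lambda_{P_I}(n)$ for the largest size of a construction of order~$n$. A \textbf{subconstruction} is a spanning subgraph of a construction. Induced subgraphs of constructions are subconstructions (Lemma~\ref{lm:basic}\ref{it:hom}), so by averaging $\Lambda_{P_I}(n)/\binom nr$ is non-increasing for $n\ge r$. Its limit is the \textbf{Lagrangian} $\lambda_{P_I}$, abbreviated to $\lambda_P$ when $P_I=\{P\}$.

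Deleting an index $j$ from $P$, together with all multisets that contain it, gives a pattern $P-j$. The pattern $P$ is \textbf{minimal} if $\lambda_{P-j}<\lambda_P$ for all $j\in[m]$. Finally, let $\C F_M$ consist of the $r$-graphs with at most $M$ vertices that embed into no construction.

\begin{theorem}[Liu and Pikhurko~\cite{LP}]\label{th:LP}
For every $r\ge3$ and every finite collection $P_I$ of minimal $r$-graph patterns, some $M\in\mathbb N$ has the following two properties.
\begin{enumerate}
\item\label{it:exact} For all $n\ge1$ we have $\ex(n,\C F_M)=\Lambda_{P_I}(n)$, and all maximum $\C F_M$-free $r$-graphs of order $n$ belong to $\Sigma P_I$.
\item\label{it:stable} Given $\e>0$, there are $\delta>0$ and $N_0$ such that each $\C F_M$-free $r$-graph $G$ of order $n\ge N_0$ with $|G|\ge(1-\delta)\,\ex(n,\C F_M)$ satisfies $|G\triangle H|\le\e n^r$ for some $H\in\Sigma P_I$ on $V(G)$.
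\end{enumerate}
\end{theorem}

We obtain both parts at once from a stronger statement, which is better suited to induction.

\begin{theorem}\label{th:main}
For every $r\ge3$ and every finite collection $P_I$ of minimal $r$-graph patterns, there are $M\in\mathbb N$ and $C>0$ such that, for each $\C F_M$-free $r$-graph $G$, some $H\in\Sigma P_I$ on $V(G)$ satisfies
\begin{equation}\label{eq:main}
 |G\triangle H|\le C\,\big(\Lambda_{P_I}(v(G))-|G|\big).
\end{equation}
\end{theorem}

Indeed, \eqref{eq:main} shows that $|G|\le\Lambda_{P_I}(v(G))$ and that equality forces $G=H$. As constructions are $\C F_M$-free, this is Part~\ref{it:exact} of Theorem~\ref{th:LP}. Part~\ref{it:stable} follows with $\delta:=\e/C$ and $N_0:=1$.

\subsection{Earlier proofs and related ideas}

The proof in~\cite{LP} extends the method of~\cite{Pi}. It applies the Strong Removal Lemma of R\"odl and Schacht~\cite{RS} to approximate an $\C F_M$-free $r$-graph by a construction. It then follows this construction through many levels of the recursion, builds a rigid $r$-graph for each possible recursion tree, and counts embeddings of auxiliary forbidden $r$-graphs in order to compare wrong edges with missing ones. Part~\ref{it:stable} takes a further argument. We know of no other proof of Theorem~\ref{th:LP}; its analogues for palettes, due to King, Piga, Sales and Sch\"ulke~\cite{KPSS} and to Li and Liu~\cite{LL}, also rest on rigidity and counting.

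Our proof finds a partition with no wrong edges directly, so there is no approximation to repair. It looks at one level of the recursion only. Apart from calculus, its one external ingredient is the bounded differences inequality.

Several ideas come from earlier work. The use of rigidity is due to Pikhurko~\cite{Pi}, and Lemma~\ref{lm:rigid} is a weighted form of the rigidity lemma of~\cite{LP}, for which we give a shorter proof. The preliminary Lemmas~\ref{lm:basic} and~\ref{lm:opt} are variants of facts from~\cite{Pi}, reproved here for completeness. For graphs, unique colourability under a minimum degree condition was studied by Bollob\'as~\cite{Bo}. Colouring all vertices by reference to a small random sample is a basic device of property testing~\cite{GGR}, and Xiao and Yang~\cite[Section~2]{XY} use a coloured anchor set with bounded colour certificates to produce finite forbidden families. Lemma~\ref{lm:key} is a statement of Andr\'asfai--Erd\H os--S\'os type~\cite{AES}; see Liu, Mubayi and Reiher~\cite{LMR} for such statements in hypergraphs and for the standard passage from them to stability by deleting vertices of small degree. Inequalities of the form~\eqref{eq:main} are known as perfect stability~\cite{PST}, and a related one-level inequality is the key lemma of~\cite{LP}.

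\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{se:notation} introduces weightings and colourings. Section~\ref{se:proof} contains the whole proof of Theorem~\ref{th:main}, and Section~\ref{se:conclusion} comments on the constants and on minimality.

\section{Notation}\label{se:notation}

\subsection{Hypergraphs}

Let $G$ be an $r$-graph on $V$. We write $G[U]$ for the subgraph induced by $U\subseteq V$ and $d_G(v)$ for the number of edges containing~$v$. A \textbf{homomorphism} is a vertex map that takes every edge onto an edge. We work with ordered links: $L(v)\subseteq V^{r-1}$ is the set of tuples whose entries form an edge of $G$ together with~$v$.

A \textbf{weighting} of $G$ is a probability distribution $\mu$ on $V$; zero weights are allowed. The product measure on $V^k$ is also denoted by $\mu$, and $\mu(G)$ is the weight of the set of $r$-tuples whose entries form an edge. Thus $\mu(G)=\sum_{v\in V}\mu(v)\,\mu(L(v))$. If $\mu$ is uniform and $|V|=n$, then $\mu(L(v))=(r-1)!\,d_G(v)/n^{r-1}$.

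\subsection{Patterns and colourings}

Let $\IS_m$ be the set of vectors in $[0,1]^m$ with coordinate sum~$1$. The \textbf{Lagrange polynomial} of a set $E$ of $k$-multisets on $[m]$ is
\[
 \lambda_E(\B x):=\sum_{\substack{(j_1,\dots,j_k)\in[m]^k\\ \multiset{j_1,\dots,j_k}\in E}}x_{j_1}\cdots x_{j_k}.
\]
Profiles of tuples are defined like those of sets, with entries counted with multiplicity. So, if the parts of a partition have weights $x_1,\dots,x_m$, then the $k$-tuples with profile in $E$ have total weight $\lambda_E(\B x)$. Let $L_E(j)$ consist of the $(k-1)$-multisets that become members of $E$ when a copy of $j$ is added. Then $\partial\lambda_E/\partial x_j=k\,\lambda_{L_E(j)}$.

For $P=(m,E,R)$, a \textbf{$P$-colouring} of $G$ is a map $\phi:V(G)\to[m]$, with \textbf{classes} $V_j:=\phi^{-1}(j)$, such that every edge either has its profile in $E$ or lies inside some $V_j$ with $j\in R$. Nothing is required of the edges inside these recursive classes. A \textbf{colouring} is a $P$-colouring for a specified $P\in P_I$. Colourings restrict to colourings of subgraphs.

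An \textbf{isomorphism} from $P$ to $P'=(m',E',R')$ is a bijection $h:[m]\to[m']$ with $h(E)=E'$ and $h(R)=R'$. It turns a $P$-colouring $\phi$ into the $P'$-colouring $h\circ\phi$, which we call \textbf{equivalent} to~$\phi$. An $r$-graph is \textbf{rigid} if its non-constant colourings are all surjective and equivalent to each other.

\subsection{An example}

Take $r=3$ and the single pattern $(2,\{\multiset{1,2,2}\},\{1\})$. Add an isolated vertex $v$ to a large maximum construction. The bottom partition extends to a colouring of the new $3$-graph. An inequivalent non-constant colouring gives colour $2$ to $v$ and colour $1$ to all other vertices. So nearly maximum density does not imply rigidity, and a condition on every vertex is needed. The example also shows that a non-constant colouring may be constant on a large dense subgraph, which we have to rule out when gluing colourings together.

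\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

The proof has three steps. First, a subconstruction in which all links have weight almost $\lambda_{P_I}$ or more is rigid (Lemma~\ref{lm:rigid}). Second, an $\C F_M$-free $r$-graph of large minimum degree is covered by rigid subgraphs of bounded order which all contain one fixed sample of vertices, and their colourings glue to a colouring of the whole $r$-graph (Lemma~\ref{lm:key}). Third, we use induction, either deleting a vertex of small degree or passing to the recursive classes of this colouring.

\subsection{Some assumptions on $P_I$}\label{se:assumptions}

Write $\Lambda(n):=\Lambda_{P_I}(n)$ and $\lambda:=\lambda_{P_I}$. If $E=\emptyset$ for every $(m,E,R)\in P_I$, then $\C F_r$-free $r$-graphs are edgeless and Theorem~\ref{th:main} holds with $M=r$ and $H=G$. Otherwise balanced blowups show that $\lambda>0$, which we assume from now on.

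Suppose that some $(m,E,R)\in P_I$ has $\multiset{j^{(r)}}\in E$, or has $\multiset{j^{(r-1)},k}\in E$ with $j\in R$ and $k\ne j$. Then every complete $r$-graph is a construction. In the first case put all vertices into $V_j$; in the second put one vertex into $V_k$ and recurse on the others inside $V_j$. So \eqref{eq:main} holds with $C=1$ and $H$ complete. We therefore assume that no such multisets occur. This has the following immediate consequences.

\begin{fact}\label{fa:col}
\leavevmode
\begin{enumerate}
\item\label{it:indep} In a colouring, only recursive classes can contain an edge.
\item\label{it:closed} A recursive class that contains $r-1$ vertices of an edge contains the whole edge.
\item\label{it:exists} Every subconstruction with an edge has a non-constant colouring, given by the bottom partition of a construction that contains it and has the same vertex set.
\end{enumerate}
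\end{fact}

\subsection{Basic properties of constructions}

For $P=(m,E,R)\in P_I$, put
\[
 f_P(\B x):=\lambda_E(\B x)+\lambda\sum_{j\in R}x_j^r.
\]

\begin{lemma}\label{lm:basic}
The following hold for an arbitrary collection $P_I$ of patterns, without minimality or the assumptions of Section~\ref{se:assumptions}.
\begin{enumerate}
\item\label{it:hom} An $r$-graph $F$ with a homomorphism to a construction $H$ is a subconstruction. In particular, every set of at most $M$ vertices of an $\C F_M$-free $r$-graph induces a subconstruction.
\item\label{it:weight} We have $\mu(H)\le\lambda$ for every weighting $\mu$ of a subconstruction $H$.
\item\label{it:f} We have $f_P(\B x)\le\lambda$ for all $P=(m,E,R)\in P_I$ and $\B x\in\IS_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:hom} Use induction on $v(H)$. If $H$ is edgeless, then so is $F$. Otherwise let $V_1,\dots,V_m$ be the bottom partition of $H$, with pattern $(m,E,R)$, and let $U_j\subseteq V(F)$ be the preimage of~$V_j$. For $j\in R$, the $r$-graph $F[U_j]$ maps to the smaller construction $H[V_j]$, so it lies in a construction $H_j$ on~$U_j$. If $U_j=V(F)$ for some $j\in R$, we are done. If not, then $\blow{E}{U_1,\dots,U_m}\cup\bigcup_{j\in R}H_j$ is a construction on $V(F)$ containing~$F$.

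\ref{it:weight} Replace each vertex $v$ of $H$ by $(\mu(v)+o(1))n$ copies, using $n\to\infty$ vertices in all, and each edge by all its transversals. The result has $(\mu(H)+o(1))\binom nr$ edges and is a subconstruction by~\ref{it:hom}.

\ref{it:f} If $x_j=1$ for some $j\in R$, then $f_P(\B x)=\lambda$. Otherwise blow up $E$ with parts of sizes $(x_j+o(1))n$ and put maximum constructions into the recursive parts. This is a construction with $(f_P(\B x)+o(1))\binom nr$ edges.
\end{proof}

The next lemma describes when Part~\ref{it:weight} is nearly tight. Given a $P$-colouring of $H$, call an $r$-tuple of vertices \textbf{absent} if its profile is in $E$ but its entries do not form an edge of~$H$.

\begin{lemma}\label{lm:tight}
Fix $P=(m,E,R)\in P_I$. Consider a sequence of subconstructions $H$, each with a weighting $\mu$ and a possibly constant $P$-colouring with classes $V_1,\dots,V_m$. Suppose that $\mu(H)\to\lambda$ and $(\mu(V_1),\dots,\mu(V_m))\to\B x$. Then $f_P(\B x)=\lambda$, the set $A$ of absent tuples has $\mu(A)\to0$, and $\mu(H[V_j])\to\lambda x_j^r$ for every $j\in R$.
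\end{lemma}

\begin{proof}
Put $u_j:=\mu(V_j)$. We have $\mu(H)=\lambda_E(\B u)-\mu(A)+\sum_{j\in R}\mu(H[V_j])$, that is,
\[
 \lambda-\mu(H)=\big(\lambda-f_P(\B u)\big)+\mu(A)+\sum_{j\in R}\big(\lambda u_j^r-\mu(H[V_j])\big).
\]
All terms on the right are non-negative by Lemma~\ref{lm:basic}, where for $u_j>0$ we apply Part~\ref{it:weight} to $H[V_j]$ with $\mu$ conditioned on~$V_j$. Hence each of them tends to~$0$.
\end{proof}

\subsection{Properties of minimal patterns}

For $P=(m,E,R)\in P_I$, call $\B x\in\IS_m$ \textbf{$P$-optimal} if $f_P(\B x)=\lambda$ and $x_j<1$ for all $j\in R$. This refers to $\lambda$ rather than $\lambda_P$, so some patterns may have no optimal vector.

\begin{lemma}\label{lm:opt}
Let $P=(m,E,R)\in P_I$ and let $\B x$ be $P$-optimal.
\begin{enumerate}
\item\label{it:pos} All coordinates of $\B x$ are positive.
\item\label{it:deg} The value $\lambda_{L_E(j)}(\B x)$ is $\lambda$ for $j\notin R$ and $\lambda-\lambda x_j^{r-1}$ for $j\in R$. In particular, no $L_E(j)$ is empty.
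\item\label{it:twins} Distinct $j,k\in[m]\setminus R$ satisfy $L_E(j)\ne L_E(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:pos} We have $\lambda_E(\B x)=\lambda(1-\sigma)$, where $\sigma:=\sum_{j\in R}x_j^r<1$. If $x_k=0$, then Lemma~\ref{lm:basic}\ref{it:f} for the collection $\{P-k\}$ gives $\lambda_E(\B x)\le\lambda_{P-k}(1-\sigma)$. Thus $\lambda_{P-k}\ge\lambda\ge\lambda_P$, contrary to minimality.

\ref{it:deg} The vector $\B x$ is an interior maximiser of $f_P$ on $\IS_m$, so all partial derivatives of $f_P$ at $\B x$ are equal. By Euler's identity $\sum_jx_j\,\partial f_P/\partial x_j=rf_P$, they equal $r\lambda$. This gives the stated values.

\ref{it:twins} Otherwise $\partial f_P/\partial x_j$ and $\partial f_P/\partial x_k$ are the same polynomial. Moving all the weight of $k$ to $j$ then gives a $P$-optimal vector with a zero coordinate, contradicting~\ref{it:pos}.
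\end{proof}

\begin{lemma}\label{lm:rigid}
There is $c\in(0,\lambda)$ such that a subconstruction $H$ is rigid whenever it has a weighting $\mu$ with $\mu(L(v))\ge\lambda-c$ for every $v\in V(H)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of weighted subconstructions $(H,\mu)$ with $\min_v\mu(L(v))\ge\lambda-o(1)$, each with non-constant colourings $\phi$ and $\psi$ (possibly equal) such that $\phi$ is not surjective or not equivalent to~$\psi$. By Lemma~\ref{lm:basic}\ref{it:weight}, we have $\mu(H)\to\lambda$.

Pass to a subsequence on which $\phi$ uses a fixed pattern $P=(m,E,R)$, with classes $V_j$, and $\psi$ uses a fixed pattern $P'=(m',E',R')$, with classes $U_k$, and on which all the weights $\mu(V_j\cap U_k)$ converge. Put $x_j:=\lim\mu(V_j)$. Below we consider only sufficiently late terms of the sequence, $\Omega(1)$ denotes a quantity bounded below by a positive constant, and all estimates are uniform over the vertices. Let $K_j$ be the set of $(r-1)$-tuples whose $\phi$-profile is in $L_E(j)$.

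\begin{claim}\label{cl:links}
The vector $\B x$ is $P$-optimal, and every $v\in V_j$ satisfies
\begin{align}
 \mu(L(v)\triangle K_j)&=o(1) &&\text{if $j\notin R$,}\label{eq:nonrec}\\
 \mu(L(v)\cap V_j^{r-1})&=\Omega(1) &&\text{if $j\in R$.}\label{eq:rec}
\end{align}
The corresponding statements hold for $\psi$.
\end{claim}

\begin{proof}[Proof of Claim]
Lemma~\ref{lm:tight} gives $f_P(\B x)=\lambda$. Let $j\in R$. As $\phi$ is not constant, there is a vertex $u\notin V_j$. Its link avoids $V_j^{r-1}$ by Fact~\ref{fa:col}\ref{it:closed}, so $x_j^{r-1}\le1-\lambda<1$. Thus $\B x$ is $P$-optimal.

Now let $v\in V_j$, and use Lemma~\ref{lm:opt}\ref{it:deg} to evaluate $\lim\mu(K_j)=\lambda_{L_E(j)}(\B x)$. If $j\notin R$, then $L(v)\subseteq K_j$ and $\mu(K_j)\to\lambda$, which gives~\eqref{eq:nonrec}. If $j\in R$, then $L(v)\subseteq K_j\cup V_j^{r-1}$ and $\mu(K_j)\to\lambda-\lambda x_j^{r-1}$, which gives~\eqref{eq:rec} since $x_j>0$. The same argument applies to~$\psi$.
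\end{proof}

\begin{claim}\label{cl:refine}
The colouring $\phi$ is constant on every class $U_k$.
\end{claim}

\begin{proof}[Proof of Claim]
First let $k\notin R'$. By \eqref{eq:nonrec} for $\psi$, any $u,v\in U_k$ satisfy $\mu(L(u)\triangle L(v))=o(1)$. So it suffices to show that this weight is $\Omega(1)$ whenever $u\in V_j$ and $v\in V_{j'}$ with $j\ne j'$. If one of the indices, say $j$, is recursive, this follows from \eqref{eq:rec}, because $L(v)$ avoids $V_j^{r-1}$. If neither is, it follows from \eqref{eq:nonrec}, because $\mu(K_j\triangle K_{j'})=\Omega(1)$ by Parts~\ref{it:pos} and~\ref{it:twins} of Lemma~\ref{lm:opt}.

Now let $k\in R'$. By Claim~\ref{cl:links} for $\psi$ and Lemma~\ref{lm:opt}\ref{it:pos}, both $U_k$ and its complement have weight $\Omega(1)$. Let $\nu$ be $\mu$ conditioned on $U_k$, and put $y_j:=\lim\nu(V_j\cap U_k)$. Lemma~\ref{lm:tight} for $\psi$ shows that $\nu(H[U_k])\to\lambda$. Hence the same lemma applies to $H[U_k]$, weighted by $\nu$ and coloured by $\phi$, and gives $f_P(\B y)=\lambda$.

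Suppose that $\B y$ is $P$-optimal. By Lemma~\ref{lm:opt}, all $y_j$ are positive and all $L_E(j)$ are non-empty, so $\mu(K_j\cap U_k^{r-1})=\Omega(1)$ for every~$j$. A vertex of $V_j\setminus U_k$ followed by a tuple from $K_j\cap U_k^{r-1}$ has its $\phi$-profile in $E$, but is not an edge by Fact~\ref{fa:col}\ref{it:closed} for~$\psi$. So the absent tuples of $\phi$ have weight at least
\[
 \sum_{j\in[m]}\mu(V_j\setminus U_k)\,\mu(K_j\cap U_k^{r-1})=\Omega(1),
\]
contradicting Lemma~\ref{lm:tight}.

Therefore $y_j=1$ for some $j\in R$, that is, $\mu(U_k\setminus V_j)=o(1)$. By \eqref{eq:rec} for $\psi$, every $v\in U_k$ has $\mu(L(v)\cap U_k^{r-1})=\Omega(1)$, so $L(v)$ meets $V_j^{r-1}$. Fact~\ref{fa:col}\ref{it:closed} now gives $v\in V_j$.
\end{proof}

By symmetry, $\psi$ is constant on every $V_j$. All classes of both colourings have positive weight, so both colourings are surjective and $\psi=h\circ\phi$ for a bijection~$h$.

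It remains to observe that the pattern can be read off from $H$ and the classes. By Fact~\ref{fa:col}\ref{it:indep} and \eqref{eq:rec}, we have $j\in R$ exactly when $V_j$ contains an edge. Also, $E$ is exactly the set of profiles of edges that meet at least two classes: the tuples with any given profile in $E$ have weight $\Omega(1)$, so they are not all absent. The same holds for $\psi$. Hence $h$ is an isomorphism from $P$ to $P'$, contrary to the choice of $\phi$ and~$\psi$.
\end{proof}

\subsection{Key lemma}

We use the bounded differences inequality in the following form.

\begin{lemma}[McDiarmid~\cite{McD}]\label{lm:McD}
Let $Z$ be a function of at most $s$ independent random variables such that changing any one of them changes $Z$ by at most $b$. Then $\Pr(Z\le\mathbb EZ-t)\le\exp(-2t^2/(sb^2))$ for all $t>0$.
\end{lemma}

Take $c$ from Lemma~\ref{lm:rigid}. Fix an integer $s$ so large that
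\begin{equation}\label{eq:s}
 \frac{r^2}s\le\frac c4\qquad\text{and}\qquad p:=\exp\Big(-\frac{c^2s}{8r^2}\Big)<\frac1{8s},
\end{equation}
and put $M:=(r+1)(s+1)$.

\begin{lemma}\label{lm:key}
Let $G$ be an $\C F_M$-free $r$-graph on a set $V$ of $n\ge1$ vertices such that $d_G(v)\ge(\lambda-c/2)\,n^{r-1}/(r-1)!$ for all $v\in V$. Then $G$ has a non-constant colouring.
\end{lemma}

\begin{proof}
For a sequence $S=(v_1,\dots,v_s)\in V^s$, let $\mu_S$ be the distribution of a uniformly chosen term, and put
\[
 N(S):=\{v\in V:\mu_S(L(v))\ge\lambda-c\}.
\]
We also write $S$ for the set of its terms. Since $c<\lambda$, every vertex of $N(S)$ forms an edge with some $r-1$ vertices of~$S$.

\begin{claim}\label{cl:sample}
There are $S\in V^s$ and, for each $v\in V$, a sequence $T_v\in V^s$ such that
\[
 S\cup T_v\subseteq N(S)\qquad\text{and}\qquad S\cup T_v\cup\{v\}\subseteq N(T_v).
\]
\end{claim}

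\begin{proof}[Proof of Claim]
Let $S=(v_1,\dots,v_s)$ be uniformly random, and fix $v\in V$ and $\ell\in[s]$. The variable $Z:=\mu_S(L(v))$ is the proportion of $(i_1,\dots,i_{r-1})\in[s]^{r-1}$ with $(v_{i_1},\dots,v_{i_{r-1}})\in L(v)$. All but a proportion $r^2/s$ of these index tuples have distinct entries and avoid~$\ell$. Hence $\mathbb EZ\ge\lambda-c/2-r^2/s\ge\lambda-3c/4$, and the same bound holds conditionally on $v_\ell=v$. Changing one term of $S$ changes $Z$ by at most $r/s$. Lemma~\ref{lm:McD} with $t=c/4$, applied without and with the conditioning, gives
\[
 \Pr(v\notin N(S))\le p\qquad\text{and}\qquad\Pr(v_\ell\notin N(S))\le p.
\]

Let $T$ be an independent copy of $S$. By the union bound, the inclusion $S\cup T\subseteq N(S)\cap N(T)$ fails with probability at most $4sp<1/2$. Fix $S$ such that it holds for more than half of all~$T$. For each $v\in V$, more than half of all $T$ satisfy $v\in N(T)$, so some $T=T_v$ has both properties.
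\end{proof}

For $X\subseteq V$ with $|X|\le r$, put
\[
 W_X:=S\cup X\cup\bigcup_{v\in X}T_v.
\]
This set has at most $M$ elements, so $G[W_X]$ is a subconstruction. By Lemma~\ref{lm:rigid}, the weighting $\mu_S$ shows that $G[S]$ is rigid, and $\mu_{T_v}$ shows that $G[W_{\{v\}}]$ is rigid for every~$v$. As $S\subseteq N(S)$, there is an edge inside~$S$. Using Fact~\ref{fa:col}\ref{it:exists}, fix a non-constant $P$-colouring $\phi_0$ of $G[S]$ with $P\in P_I$. It is surjective by rigidity.

\begin{claim}\label{cl:extend}
If $|X|\le r$, then $\phi_0$ extends to a $P$-colouring of $G[W_X]$. If $|X|=1$, the extension is unique.
\end{claim}

\begin{proof}[Proof of Claim]
By Fact~\ref{fa:col}\ref{it:exists}, there is a non-constant colouring $\psi$ of $G[W_X]$. Suppose that $S$ lies in one class of~$\psi$. This class is recursive, as $S$ contains an edge. For each $v\in X$, Fact~\ref{fa:col}\ref{it:closed} shows that the class contains $T_v$, because $T_v\subseteq N(S)$, and then that it contains $v$, because $v\in N(T_v)$. So $\psi$ is constant, a contradiction.

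Thus $\psi$ restricts to a non-constant colouring of the rigid $r$-graph $G[S]$. Composing $\psi$ with a suitable isomorphism of patterns gives the required extension.

If $|X|=1$, then $G[W_X]$ is rigid, so any two extensions differ by an isomorphism from $P$ to itself. This isomorphism fixes every value of the surjection $\phi_0$, so it is the identity.
\end{proof}

Let $\phi(v)$ be the colour of $v$ in the unique extension of $\phi_0$ to $W_{\{v\}}$. The map $\phi$ agrees with $\phi_0$ on $S$, so it is not constant. Take any edge $X\in G$ and extend $\phi_0$ to a $P$-colouring $\psi$ of $G[W_X]$. For each $v\in X$, the restriction of $\psi$ to $W_{\{v\}}$ is an extension of $\phi_0$, whence $\psi(v)=\phi(v)$. So $X$ has its $\phi$-profile in the multiset collection of $P$ or lies in a recursive class of~$\phi$. This shows that $\phi$ is a $P$-colouring of~$G$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: the induction}

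\begin{proof}[Proof of Theorem~\ref{th:main}]
Keep $c$ and $M$ as above, and write $D(G):=\Lambda(v(G))-|G|$. We show by induction on $n:=v(G)$ that, for each $\C F_M$-free $r$-graph $G$, some construction $H$ on $V(G)$ satisfies
\begin{equation}\label{eq:ind}
 |G\setminus H|\le\frac4c\,D(G).
\end{equation}
This gives \eqref{eq:main} with $C:=1+8/c$, since $|G\triangle H|=|H|-|G|+2\,|G\setminus H|$ and $|H|\le\Lambda(n)$.

If $n\le M$, then $G$ lies in a construction $H$ on $V(G)$, so $|G\setminus H|=0$ and $D(G)\ge0$. Let $n>M$. We distinguish two cases.

\smallskip\noindent\textbf{Case 1.} Some vertex $v$ has $d_G(v)<(\lambda-c/2)\,n^{r-1}/(r-1)!$.

Take a maximum construction of order $n-1$ and add a new vertex with the same link as a vertex of maximum degree. The result is a subconstruction by Lemma~\ref{lm:basic}\ref{it:hom}. Since $\Lambda(n-1)\ge\lambda\binom{n-1}r$, we get
\[
 \Lambda(n)-\Lambda(n-1)\ge\frac{r\,\Lambda(n-1)}{n-1}\ge\lambda\binom{n-2}{r-1}\ge\Big(\lambda-\frac{r^2}n\Big)\frac{n^{r-1}}{(r-1)!}.
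\]
Here $r^2/n\le c/4$ by \eqref{eq:s}, so
\[
 D(G)-D(G-v)=\Lambda(n)-\Lambda(n-1)-d_G(v)\ge\frac c4\cdot\frac{n^{r-1}}{(r-1)!}\ge\frac c4\,d_G(v).
\]
Let $H'$ be the construction that the induction hypothesis gives for $G-v$. Adding $v$ to $H'$ as an isolated vertex yields an $r$-graph with a homomorphism to $H'$, which therefore lies in a construction $H$ on $V(G)$. Then
\[
 |G\setminus H|\le d_G(v)+\frac4c\,D(G-v)\le\frac4c\,D(G).
\]

\smallskip\noindent\textbf{Case 2.} There is no such vertex.

By Lemma~\ref{lm:key}, there is a colouring of $G$, with pattern $(m,E,R)$ say, whose classes $V_1,\dots,V_m$ are all smaller than $V(G)$. For $j\in R$, let $H_j$ be the construction that the induction hypothesis gives for $G[V_j]$. Put $B:=\blow{E}{V_1,\dots,V_m}$ and take the construction $H:=B\cup\bigcup_{j\in R}H_j$. By the definitions of a construction and of a colouring,
\[
 \Lambda(n)\ge|B|+\sum_{j\in R}\Lambda(|V_j|)\qquad\text{and}\qquad G\subseteq B\cup\bigcup_{j\in R}G[V_j].
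\]
Hence $\sum_{j\in R}D(G[V_j])\le D(G)$, and
\[
 |G\setminus H|=\sum_{j\in R}|G[V_j]\setminus H_j|\le\frac4c\sum_{j\in R}D(G[V_j])\le\frac4c\,D(G).
\]
This proves \eqref{eq:ind}, and with it Theorems~\ref{th:main} and~\ref{th:LP}.
\end{proof}

\section{Concluding remarks}\label{se:conclusion}

Both constants in Theorem~\ref{th:main} are explicit in terms of the constant $c$ of Lemma~\ref{lm:rigid}: one can take $C=1+8/c$ and, by \eqref{eq:s}, $M=O(r^3c^{-2}\log(r/c))$. The constant $c$ itself comes from a compactness argument, and we have not tried to estimate it.

Minimality is invoked only once, in the proof of Lemma~\ref{lm:opt}\ref{it:pos}. However, rigidity can fail without it, for instance when two non-recursive indices have the same link. So the argument does not settle the question, raised in~\cite{LP}, of whether this assumption can be dropped from Theorem~\ref{th:LP}.

\end{document}
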